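\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E\,}
\newcommand{\U}{\mathcal U}
\newcommand{\lap}{\hat\gamma}
\newcommand{\mhat}{\hat x}
\newcommand{\les}{\lesssim}
\newcommand{\T}{{\intercal}}

\title{The skew-adjusted Laplace approximation in high dimensions:\\
a short proof via a pointwise bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Laplace approximation (LA) replaces a posterior by a Gaussian centered at its mode. Katsevich proved that a cubic skew adjustment lowers the error of the LA from order $d/\sqrt n$ to order $(d/\sqrt n)^2$, and to order $(d/\sqrt n)^3$ for odd observables, up to model-dependent factors. Here $d$ is the dimension and $n$ the sample size. We give a short, self-contained proof of these theorems at full strength. Dividing the cubic Taylor term by $\|x\|^2$ and applying the AM--GM inequality, we bound the error pointwise by a single function whose Gaussian $L^2$ norm is at most an absolute constant. This one estimate replaces the Hermite expansion, hypercontractivity, the log-Sobolev inequality on a ball, and Herbst's argument. The proof also removes a factor of $d$ from the tail term.
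\end{abstract}

\section{Introduction}

Posterior means, covariances and probabilities are all integrals $\int g\,d\pi$ against a density $\pi\propto e^{-V}$, and in high dimensions they are costly to evaluate. The Laplace approximation (LA)~\cite{TK} avoids this cost by substituting for $\pi$ the Gaussian
\[
\lap=\mathcal N(\mhat,H^{-1}),\qquad \mhat=\arg\min V,\qquad H=\nabla^2V(\mhat).
\]
A Gaussian cannot reproduce any asymmetry of $\pi$. To account for asymmetry, Katsevich~\cite{K} introduced the signed measure
\begin{equation}\label{skew}
d\lap_S=(1+S)\,d\lap,\qquad S(x)=-\tfrac16\nabla^3V(\mhat)[x-\mhat,x-\mhat,x-\mhat].
\end{equation}
The main theorem of~\cite{K} says that, for $V=nv$ and standardized $g$, the error $\int g\,d\pi-\int g\,d\lap_S$ has order $(d/\sqrt n)^2$, up to factors depending on $v$ and an exponentially small term. A companion theorem gives the order $(d/\sqrt n)^3$ when $g$ is odd about $\mhat$. The total variation (TV), mean and covariance bounds of that paper are deduced from these two results. In this work we give a simpler proof of both.

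\subsection{Main contributions: an elementary proof}

After rescaling, $\lap$ becomes the standard Gaussian $\gamma$ and $S$ becomes a cubic form $p$. The difficulty is to control $p$ and $e^p$ without losing a power of $d$.

\paragraph*{1. A pointwise bound.}
We factor the cubic as
\[
p=\epsilon_3\,u\,F,\qquad u=\|x\|^2/d,
\]
where $\epsilon_3=d\|\nabla^3V(\mhat)\|_H$ is the small parameter. The function $F$ is odd and $\frac12$-Lipschitz on \emph{all} of $\R^d$. The AM--GM inequality
\begin{equation}\label{amgm}
|p|\le \epsilon_3^2u^2+\tfrac14F^2
\end{equation}
then separates the small parameter from $F$. As a result, near the mode the error in the unnormalized density is bounded \emph{pointwise} by the desired rate times one explicit function $M$. The same $M$ serves for both theorems.

\paragraph*{2. A single Gaussian estimate.}
It remains to bound $\int M^2d\gamma$, which reduces to $\int e^{3F^2/4}d\gamma\le4$. This inequality involves no radius, truncation or small parameter. We prove it in a few lines from rotation invariance and Jensen's inequality.

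\paragraph*{3. A product bound for the tail.}
Away from the mode, we compare the integrand to a product of one-dimensional exponentials. This gives a tail term $d$ times smaller than that of~\cite{K}.

\subsection{Other related work}

The TV rate $d/\sqrt n$ for the uncorrected LA is due to Kasprzak, Giordano and Broderick~\cite{KGB}, whose proof uses a log-Sobolev inequality; see~\cite{KBvM,KS} for refinements. Exponential bounds for Gaussian cubic forms restricted to an ellipsoid are developed in~\cite{Sp}, and Gaussian concentration is used in~\cite{KAE} to expand Laplace integrals of smooth functions to all orders.

Several works treat other corrections to the LA. Skew-symmetric approximations are studied in~\cite{DPS} and~\cite{PK}; the sharper bounds of~\cite{PK} again rest on log-Sobolev inequalities and hypercontractivity. The work~\cite{KK} uses iterated polynomial changes of variables to construct push-forward approximations that remain accurate beyond $d^2\ll n$. These results concern different approximations under different hypotheses. For the two theorems considered here, we know of no earlier proof besides that of~\cite{K}.

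\paragraph*{Organization.}
Section~\ref{sec:main} gives the hypotheses and the two theorems. Section~\ref{sec:discuss} compares our argument with the original and records what is borrowed. Section~\ref{sec:proof} contains the complete proof.

\paragraph*{Notation.}
We write $\|x\|$ for the Euclidean norm and $\|x\|_H=\|H^{1/2}x\|$. A symmetric tensor $T$ of order $k$ is viewed as a multilinear form, with operator norm
\[
\|T\|_H=\sup\{|T[x_1,\dots,x_k]|:\|x_1\|_H=\dots=\|x_k\|_H=1\}.
\]
The subscript is dropped for $H=I_d$. For $k=3$, we put $\|T\|_{\mathrm{Fr}}^2=\sum_{i,j,l}T_{ijl}^2$, and $\langle T,I_d\rangle$ is the vector with entries $\sum_jT_{ijj}$. We let $\gamma=\mathcal N(0,I_d)$, and $\|\cdot\|_2$ is the norm of $L^2(\gamma)$. Throughout, $K>0$ is an arbitrary fixed number, and $a\les b$ means that $a\le Cb$ with $C$ depending on $K$ alone.

\section{Main Results}\label{sec:main}

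We list the hypotheses in Section~\ref{sec:setting}, define the error parameters in Section~\ref{sec:quantities}, and state the theorems in Section~\ref{sec:theorems}. The setting is that of~\cite{K}, written in terms of $V=nv$ rather than $n$ and $v$ separately.

\subsection{Setting and assumptions}\label{sec:setting}

Let $\Theta\subseteq\R^d$ be open, and let $\pi\propto e^{-V}$ be a probability measure on $\Theta$.

\begin{assumption}[Smoothness and nondegenerate mode]\label{A1}
The potential $V$ belongs to $C^4(\Theta)$ and attains its minimum at a single point $\mhat$, where $H=\nabla^2V(\mhat)$ is positive definite.
\end{assumption}

For $s>0$, let $\U(s)=\{x\in\R^d:\|x-\mhat\|_H\le s\sqrt d\}$.

\begin{assumption}[Linear growth]\label{A2}
For some $s_0>0$ and $c_0\in(0,1]$,
\[
V(x)-V(\mhat)\ge c_0\sqrt d\,\|x-\mhat\|_H\qquad\forall x\in\Theta\setminus\U(s_0).
\]
\end{assumption}

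\subsection{Key quantities}\label{sec:quantities}

\begin{defn}[Size of the leading term]\label{def:W}
Put $W(x)=V(\mhat+H^{-1/2}x)-V(\mhat)$ and $T=\nabla^3W(0)$, and set
\[
\bar\epsilon_3=\left(\tfrac16\|T\|_{\mathrm{Fr}}^2+\tfrac14\|\langle T,I_d\rangle\|^2\right)^{1/2}.
\]
\end{defn}

\begin{defn}[Size of the remainder]\label{def:eps}
Given $s$ with $\U(s)\subset\Theta$, define $\epsilon_3,\epsilon_4,\epsilon_5\ge0$ by
\[
\epsilon_3=d\,\|\nabla^3V(\mhat)\|_H,\qquad
\epsilon_4^2=d^2\sup_{\U(s)}\|\nabla^4V\|_H,\qquad
\epsilon_5^3=d^3\sup_{\U(s)}\|\nabla^5V\|_H,
\]
the last only when $V\in C^5(\Theta)$. Also set
\[
E_s=\exp\big((\epsilon_3^2+\epsilon_4^2)s^4\big),\qquad
\tau_s=e^{-c_0sd/8},\qquad
s^*=\max\Big(s_0,\ \frac8{c_0}\log\frac{2e}{c_0}\Big).
\]
\end{defn}

When $V=nv$, each $\epsilon_k$ equals $d/\sqrt n$ times a factor determined by the derivatives of $v$ near $\mhat$.

\subsection{Main results: error bounds}\label{sec:theorems}

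Let $g:\R^d\to\R$ be measurable, and suppose that for some $a_g\ge0$,
\begin{equation}\label{gcond}
\int g\,d\lap=0,\qquad\int g^2d\lap=1,\qquad
|g(x)|\le a_g\,e^{c_0\sqrt d\|x-\mhat\|_H/2}\quad\forall x\in\R^d.
\end{equation}
With $S$ and $\lap_S$ as in~\eqref{skew}, the error of the LA is $\int g\,d\pi-\int g\,d\lap=L(g)+R(g)$, where
\[
L(g)=\int gS\,d\lap,\qquad R(g)=\int g\,d\pi-\int g\,d\lap_S.
\]

\begin{theorem}[General $g$; cf.\ {\cite[Theorem 2.17]{K}}]\label{thm:gen}
Assume~\ref{A1},~\ref{A2} and~\eqref{gcond}. If $s\ge s^*$, $\U(s)\subset\Theta$ and $\epsilon_3,\epsilon_4\le K$, then
\begin{equation}\label{eq:gen}
|R(g)|\les E_s(\epsilon_3^2+\epsilon_4^2)+(a_g\vee1)\tau_s.
\end{equation}
In addition $|L(g)|\le\bar\epsilon_3$, so that $|\int g\,d\pi-\int g\,d\lap|\le\bar\epsilon_3+|R(g)|$. If $g$ is even about $\mhat$, then $L(g)=0$.
\end{theorem}

\begin{theorem}[Odd $g$; cf.\ {\cite[Theorem 2.18]{K}}]\label{thm:odd}
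In the setting of Theorem~\ref{thm:gen}, let $V\in C^5(\Theta)$ and let $g$ be odd about $\mhat$. Then
\begin{equation}\label{eq:odd}
|R(g)|\les E_s(\epsilon_3^2+\epsilon_4^2)(\epsilon_3+\epsilon_4^2)+d^{-1/2}\epsilon_5^3+(a_g\vee1)\tau_s.
\end{equation}
\end{theorem}

\begin{remark}[Relation to the original statements]
The factor $E_s$, the threshold $s^*$ and the class of observables are exactly those of~\cite{K}. The tail term there is $de^{-c_0sd/8}$, which is $d$ times our $\tau_s$. The growth assumption there also includes a lower bound on $c_0$ of order $d^{-1/2}$, which we do not need.
\end{remark}

\section{Discussion}\label{sec:discuss}

\subsection{Comparison with the original proof}

The exponential of a nonzero cubic form $p$ is not $\gamma$-integrable. The proof in~\cite{K} therefore conditions $\gamma$ on the ball of radius $s\sqrt d$, obtains a log-Sobolev inequality for the conditioned measure from the Bakry--\'Emery criterion, and applies Herbst's argument (Lemma D.3 there). The Lipschitz constant of $p$ on this ball grows like $s^2$, so moment bounds obtained in this way would carry powers of $s$ that~\eqref{eq:gen} does not allow. The moments are instead bounded by a second argument, which combines a Hermite decomposition, Ornstein--Uhlenbeck hypercontractivity and a comparison of tensor norms (Lemmas 6.8, E.1, E.2, F.3). Further lemmas assemble the resulting local norms (Lemmas 6.4, D.1, D.2).

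In the factorization $p=\epsilon_3uF$, the growth of the Lipschitz constant is carried entirely by the explicit factor $u$. We bound $u$ by $s^2$ only inside the exponential, where~\eqref{amgm} produces $E_s$. Elsewhere we leave $u$ alone, since its moments are bounded. One estimate on $F$ thus does the work of both arguments, and there are no local norms to assemble.

For the tail,~\cite{K} uses polar coordinates, incomplete gamma integrals and a separate Gaussian deviation bound (Lemmas 6.7, F.1, F.2). Here the posterior and Gaussian tails are handled together by the inequality $\sqrt d\|x\|\ge\sum_i|x_i|$.

\subsection{Sources of the ideas}

From~\cite{K} we keep the affine rescaling, the split into a ball and its complement, the quotient identity~\eqref{quotient}, and the cancellation of even terms against odd observables. The insight that the gradient of the cubic term, rather than its supremum, determines the dimension dependence is also present in~\cite{KGB,K}. The rotation in the proof of Lemma~\ref{lma:M} is the classical argument of Maurey and Pisier~\cite{P}. Extending a function on the sphere to a $1$-homogeneous function on Gaussian space, as $F$ does, is a standard device in concentration of measure. Our contribution is to use this function, together with~\eqref{amgm}, to reduce both theorems to a pointwise bound with a common majorant.

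\section{Proof of Theorems~\ref{thm:gen} and~\ref{thm:odd}}\label{sec:proof}

We rescale in Section~\ref{sec:rescale}. In Section~\ref{sec:deduce} we state three key bounds and deduce the theorems from them, and in Section~\ref{sec:key} we prove these bounds. From now on the letter $\pi$ denotes only the number $3.14\ldots$

\subsection{Rescaling and factorization}\label{sec:rescale}

Let $W$ and $T$ be as in Definition~\ref{def:W}, and put $W(x)=+\infty$ when $\mhat+H^{-1/2}x\notin\Theta$. Define
\begin{gather*}
f(x)=g(\mhat+H^{-1/2}x),\qquad p(x)=-\tfrac16T[x,x,x],\qquad r(x)=\tfrac12\|x\|^2-W(x),\\
D=e^r-1-p,\qquad u(x)=\|x\|^2/d,\qquad B=\{u\le s^2\}.
\end{gather*}
In these coordinates the LA is $\gamma$, the posterior is proportional to $e^rd\gamma$, and $\U(s)$ is the ball $B$. Moreover $L(g)=\int fp\,d\gamma$, and~\eqref{gcond} becomes
\begin{equation}\label{fcond}
\int f\,d\gamma=0,\qquad\|f\|_2=1,\qquad|f(x)|\le a_g\,e^{c_0\sqrt d\|x\|/2}.
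\end{equation}
We have $W(0)=0$, $\nabla W(0)=0$, $\nabla^2W(0)=I_d$ and $\|T\|=\epsilon_3/d$, while $\|\nabla^4W\|\le\epsilon_4^2/d^2$ on $B$. Taylor's theorem gives
\begin{equation}\label{taylor}
|r-p|\le\epsilon_4^2u^2/24\qquad\text{on }B.
\end{equation}
Finally, let
\[
F(x)=-\frac{T[x,x,x]}{6\|T\|\,\|x\|^2},\qquad A=1+u^2+F^2,\qquad M=A^3e^{F^2/4},
\]
with $F(x)=0$ if $x=0$ or $T=0$. Then $p=\epsilon_3uF$, and in particular $|p|\le\epsilon_3A\le\epsilon_3M$.

\subsection{Key bounds and their application}\label{sec:deduce}

Abbreviate
\[
\delta=\epsilon_3^2+\epsilon_4^2,\qquad\eta=\epsilon_3+\epsilon_4^2.
\]
By Cauchy--Schwarz, $\eta^2\le(1+\epsilon_4^2)\delta\les\delta$.

\begin{lemma}[Pointwise bounds]\label{lma:point}
On $B$ we have $|D|\les E_s\delta\,M$. If $V\in C^5(\Theta)$, then there is an even polynomial $P$ such that $|D-P|\les(E_s\delta\eta+d^{-1/2}\epsilon_5^3)\,M$ on $B$.
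\end{lemma}

\begin{lemma}[The majorant]\label{lma:M}
The norm $\|M\|_2$ is bounded by an absolute constant.
\end{lemma}

\begin{lemma}[The tail]\label{lma:tail}
We have $\int_{B^c}|D(x)|\,e^{c_0\sqrt d\|x\|/2}\,d\gamma(x)\les\tau_s$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:gen} and~\ref{thm:odd}]
Apply Cauchy--Schwarz on $B$ and the growth bound in~\eqref{fcond} on $B^c$. The three lemmas give
\begin{equation}\label{two}
\int|fD|\,d\gamma\les E_s\delta+a_g\tau_s,\qquad\int|D|\,d\gamma\les E_s\delta+\tau_s.
\end{equation}
Since $f$ and $p$ have mean zero, $\int fe^rd\gamma=L(g)+\int fD\,d\gamma$ and $Z:=\int e^rd\gamma=1+\int D\,d\gamma$. Hence
\begin{equation}\label{quotient}
R(g)=\frac1Z\int fe^rd\gamma-L(g)=\frac1Z\left(\int fD\,d\gamma-L(g)\int D\,d\gamma\right).
\end{equation}
Here $|L(g)|\le\|p\|_2\le\epsilon_3\|M\|_2\les\epsilon_3$. To bound $Z$ from below, note that $s\ge s^*>8$, so the symmetric set $\{u\le2\}$ lies in $B$. It has $\gamma$-measure at least $\frac12$ by Markov's inequality. Using~\eqref{taylor}, then $e^p\ge1+p$ and the oddness of $p$, we get
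\[
Z\ge e^{-\epsilon_4^2/6}\int_{\{u\le2\}}(1+p)\,d\gamma\ge\tfrac12e^{-K^2/6}.
\]
Now~\eqref{two} and~\eqref{quotient} yield~\eqref{eq:gen}.

If $f$ is odd and $V\in C^5(\Theta)$, then $\int_BfP\,d\gamma=0$. We may therefore replace $D$ by $D-P$ on $B$ before applying Cauchy--Schwarz, which gives
\[
\left|\int fD\,d\gamma\right|\les E_s\delta\eta+d^{-1/2}\epsilon_5^3+a_g\tau_s.
\]
Also $|L(g)\int D\,d\gamma|\les\epsilon_3(E_s\delta+\tau_s)\les E_s\delta\eta+\tau_s$. Thus~\eqref{quotient} yields~\eqref{eq:odd}.

It remains to check the claims about $L(g)$. If $f$ is even, then $fp$ is odd and $L(g)=0$. For the bound, we compute $\|p\|_2$. By Isserlis' formula~\cite{I}, $\int x_{i_1}\cdots x_{i_6}\,d\gamma$ is the number of pairings of the six positions in which paired indices are equal. In $T[x,x,x]^2$, six of the fifteen pairings match the first triple with the second, and each contributes $\|T\|_{\mathrm{Fr}}^2$. The other nine have one pair inside each triple, and each contributes $\|\langle T,I_d\rangle\|^2$. Dividing by $36$ gives $\|p\|_2^2=\bar\epsilon_3^{\,2}$, so $|L(g)|\le\bar\epsilon_3$.
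\end{proof}

\subsection{Proof of the key bounds}\label{sec:key}

\begin{proof}[Proof of Lemma~\ref{lma:point}]
We work on $B$ and put $m=\epsilon_3u|F|+\epsilon_4^2u^2$. By~\eqref{taylor}, we have $|p|,|r|\le m$ and $|r-p|\le\epsilon_4^2A$. The AM--GM inequality gives $m\le\delta u^2+F^2/4$, and $u^2\le s^4$. Therefore
\begin{equation}\label{m}
m\le\eta A,\qquad e^m\le E_s\,e^{F^2/4}.
\end{equation}
Since $|e^r-1-r|\le m^2e^m$, it follows that
\[
|D|\le|r-p|+m^2e^m\le(\epsilon_4^2+E_s\eta^2)M\les E_s\delta\,M.
\]

If $V\in C^5(\Theta)$, let $q(x)=-\frac1{24}\nabla^4W(0)[x,x,x,x]$ and $P=q+\frac12p^2$, which is even. Then
\[
D-P=(r-p-q)+\tfrac12(r-p)(r+p)+\big(e^r-1-r-\tfrac12r^2\big).
\]
By Taylor's theorem, $|r-p-q|\le\epsilon_5^3\|x\|^5/d^3=d^{-1/2}\epsilon_5^3u^{5/2}$. The second term is at most $\epsilon_4^2Am$ in absolute value, and the third is at most $m^3e^m$. By~\eqref{m} and $u^{5/2}\le M$,
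\[
|D-P|\le\big(d^{-1/2}\epsilon_5^3+\epsilon_4^2\eta+E_s\eta^3\big)M
\les\big(d^{-1/2}\epsilon_5^3+E_s\delta\eta\big)M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:M}]
We first show that $\int e^{3F^2/4}d\gamma\le4$, for which we may assume $T\ne0$. For $x\ne0$ and $\theta=x/\|x\|$,
\[
\nabla F(x)=-\frac{(3I_d-2\theta\theta^\T)\,T[\theta,\theta,\cdot\,]}{6\|T\|}.
\]
The symmetric matrix $3I_d-2\theta\theta^\T$ has eigenvalues in $\{1,3\}$, so $\|\nabla F\|\le\frac12$.

Let $X,Y\sim\gamma$ be independent, and put
\[
X_t=X\cos t+Y\sin t,\qquad Y_t=\tfrac{d}{dt}X_t=-X\sin t+Y\cos t.
\]
By rotation invariance, $(X_t,Y_t)$ has the same law as $(X,Y)$ for every $t$. The map $t\mapsto F(X_t)$ is almost surely smooth: for $d=1$ the function $F$ is linear, and for $d\ge2$ the vectors $X,Y$ are almost surely linearly independent, so $X_t$ never vanishes. Since $F$ is odd and $X_\pi=-X$,
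\[
F(X)=\frac{F(X_0)-F(X_\pi)}2=-\frac1\pi\int_0^\pi\frac\pi2\,\nabla F(X_t)^\T Y_t\,dt.
\]
Apply Jensen's inequality to this average over $t$, with the convex function $z\mapsto e^{3z^2/4}$, and take expectations. Given $X$, the variable $\nabla F(X)^\T Y$ is a centered Gaussian of variance at most $\frac14$. So, with $\xi\sim\mathcal N(0,1)$,
\[
\E e^{3F(X)^2/4}
\le\E\exp\Big(\frac{3\pi^2}{16}\big(\nabla F(X)^\T Y\big)^2\Big)
\le\E\exp\Big(\frac{3\pi^2}{64}\xi^2\Big)
=\Big(1-\frac{3\pi^2}{32}\Big)^{-1/2}\le4,
\]
where the last step uses $\pi^2<10$.

In particular, $\int F^{36}d\gamma$ is bounded by an absolute constant. Since $u$ is the average of the $x_i^2$, Jensen's inequality gives $\int u^{36}d\gamma\le\E\xi^{72}$. Hence $\int A^{18}d\gamma$ is bounded by an absolute constant, and by H\"older's inequality so is
\[
\int M^2d\gamma=\int A^6e^{F^2/2}d\gamma
\le\Big(\int A^{18}d\gamma\Big)^{1/3}\Big(\int e^{3F^2/4}d\gamma\Big)^{2/3}.\qedhere
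\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:tail}]
Let $\|x\|>s\sqrt d$. Since $s\ge s_0$, Assumption~\ref{A2} gives $W(x)\ge c_0\sqrt d\|x\|$. Since $s>8$, we have $\|x\|^2/2\ge2\sqrt d\|x\|\ge\|x\|+c_0\sqrt d\|x\|$. Also $|p(x)|\le\epsilon_3\|x\|^3/6\le\epsilon_3e^{\|x\|}$. Thus
\[
|D(x)|\,e^{-\|x\|^2/2}\le e^{-W(x)}+(1+|p(x)|)\,e^{-\|x\|^2/2}\le(2+\epsilon_3)\,e^{-c_0\sqrt d\|x\|}.
\]
The quantity $\sqrt d\|x\|$ is at least $sd$ and at least $\sum_i|x_i|$, hence at least their average. The integral in the lemma is therefore at most $2+\epsilon_3$ times
\[
(2\pi)^{-d/2}\int_{B^c}e^{-c_0\sqrt d\|x\|/2}dx
\le e^{-c_0sd/4}\Big(\frac1{\sqrt{2\pi}}\int_\R e^{-c_0|t|/4}dt\Big)^d
=e^{-c_0sd/4}\Big(\frac8{c_0\sqrt{2\pi}}\Big)^d.
\]
Because $s\ge s^*$, we have $8/(c_0\sqrt{2\pi})\le2e/c_0\le e^{c_0s/8}$. The right-hand side is thus at most $e^{-c_0sd/8}=\tau_s$.
\end{proof}

\end{document}
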